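\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\ejo}{(e^{j\omega})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Uncertainty Relation\\ for Shift-Invariant Analog Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-zero signal in a shift-invariant (SI) space cannot use few
generators in each of two incoherent orthonormal bases. Eldar
established this uncertainty principle by computing the energy of
the signal in three ways and applying the Cauchy--Schwarz
inequality three times. Here we prove the same theorem from one
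convolution identity and the triangle inequality, by carrying a
classical comparison of largest coefficients over to the spectra
of the expansion sequences. Since nothing is integrated over
frequency, the proof also gives a stronger statement: the supremum
over all frequencies in the coherence may be replaced by the
infimum over those that the signal occupies. We exhibit bases with
$N$ generators for which this raises the bound on the product of
the two sparsity levels from $1$ to $N$ for every finite
expansion. The same estimate leads to a short, self-contained
proof of the accompanying theorem on sparse recovery.
\end{abstract}

\section{Introduction}

Uncertainty principles limit how concentrated a signal can be in
two representations at once. For vectors of finite length, Donoho
and Stark \cite{DS89} expressed this limit through the number of
non-zero values in time and in frequency. Donoho and Huo
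\cite{DH01} and Elad and Bruckstein \cite{EB02} then treated
arbitrary pairs of orthonormal bases, with a bound governed by the
coherence of the pair.

Eldar \cite{E09} brought this theory to analog signals in finitely
generated shift-invariant (SI) spaces. Such a signal has
infinitely many coefficients, and its sparsity is the number of
generators that it uses. The main theorem of \cite{E09} states
that the Elad--Bruckstein inequality survives in this setting,
once coherence is defined through sampled cross-spectra. Its proof
is an energy estimate. So are the proofs of the related
inequalities for block-sparse vectors \cite{EKB10} and for Hilbert
$C^*$-modules \cite{K24}. Pope and B\"olcskei \cite{PB12} deduce
Eldar's theorem from a general Hilbert space relation, which they
state without proof.

In the discrete setting a more elementary route is known, in which
the largest coefficient in each basis is bounded by the largest
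coefficient in the other. It is used by Ricaud and Torr\'esani
\cite{RT13}, and is developed into a general method by Wigderson
and Wigderson \cite{WW21}, who trace it back to Williams
\cite{W79}. Applied to the individual coefficients of an SI
expansion, however, it counts the non-zero coefficients rather
than the generators, and a single generator may carry infinitely
many of them.

In this paper we apply that comparison to the spectra of the
coefficient sequences, one frequency at a time. Each generator
then contributes a single number, and the analog theorem follows
in a few lines. The ingredients are not new. Besides the
comparison itself, working frequency by frequency is standard for
SI spaces \cite{DDR94}, and the identity we start from appears in
\cite[Sec.~V-B]{E09}, where it serves to formulate the recovery
problem. Our contribution is the observation that they make the
energy estimate unnecessary, and that dropping it sharpens the
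theorem. We are not aware of an earlier account of this proof or
of the sharper bound.

Section~\ref{sec:prob} recalls the discrete argument and fixes the
signal model. Section~\ref{sec:ur} contains the proof of the
uncertainty relation, which does not depend on the later sections.
Tightness and the sharper bound are the subject of
Section~\ref{sec:example}, and sparse recovery that of
Section~\ref{sec:rep}.

Throughout, vectors and matrices are set in boldface, $\mb{W}^i$
is the $i$th row of $\mb{W}$, and $\mb{W}^H$ is its conjugate
transpose. The inner product on $L_2$ is
$\inner{s}{x}=\int\overline{s}(t)x(t)dt$, and
$X(\omega)=\int x(t)e^{-j\omega t}dt$ is the Fourier transform. We
call an integrable $2\pi$-periodic function $H\ejo$ the
discrete-time Fourier transform (DTFT) of $h[n]$ if
$h[n]=\frac{1}{2\pi}\int_0^{2\pi}H\ejo e^{j\omega n}d\omega$ for
all $n$. This determines $H$ almost everywhere (a.e.), and for
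$h\in\ell_2$ it gives the usual series $\sum_n h[n]e^{-j\omega n}$.

\section{Problem Formulation}
\label{sec:prob}

\subsection{Discrete Uncertainty Principles}

Let a non-zero vector in $\CC^N$ have coefficients $\mb{a}$ and
$\mb{b}$ in two orthonormal bases, with $A$ and $B$ non-zero
entries. Then $\mb{a}=\mb{M}\mb{b}$ and $\mb{b}=\mb{M}^H\mb{a}$,
where $\mb{M}$ collects the inner products between the bases. If
$\mu$ is the largest modulus of an entry of $\mb{M}$, then
\[
\|\mb{a}\|_\infty\le \mu B\|\mb{b}\|_\infty
\le \mu^2AB\|\mb{a}\|_\infty .
\]
Hence $AB\ge 1/\mu^2$. This is the inequality of \cite{EB02},
proved as in \cite{RT13,WW21}. Our aim is an analog proof that is
hardly longer.

\subsection{Shift-Invariant Signal Expansions}

Fix $T>0$. We say that $\phi_1,\ldots,\phi_N$ are orthonormal
generators of a closed subspace $\A\subset L_2$ if the shifts
$\phi_\ell(t-nT)$, $n\in\ZZ$, $1\le\ell\le N$, form an orthonormal
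basis of $\A$. An expansion in this basis assigns a sequence in
$\ell_2$ to each generator. The generator is \emph{active} if its
sequence is not identically zero.

For $\phi,\psi\in L_2$, define the sampled cross-correlation
$\rho_{\phi\psi}[n]=\inner{\phi(t-nT)}{\psi(t)}$ and the sampled
cross-spectrum
\begin{equation}
\label{eq:R}
R_{\phi\psi}\ejo=\frac1T\sum_{k\in\ZZ}
\overline{\Phi}\Big(\frac{\omega-2\pi k}{T}\Big)
\Psi\Big(\frac{\omega-2\pi k}{T}\Big).
\end{equation}
If the shifts of $\phi$ are orthonormal, then
$\rho_{\phi\psi}\in\ell_2$ by Bessel's inequality. Following
\cite{E09}, the coherence of two sets of generators is
\begin{equation}
\label{eq:mu}
\mu=\max_{\ell,r}\,\esssup_\omega |R_{\phi_\ell\psi_r}\ejo|.
\end{equation}
It is symmetric in the two sets, because
$R_{\psi\phi}=\overline{R}_{\phi\psi}$.

We need two textbook facts, both of which are also taken as
background in \cite{E09}.

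\begin{proposition}
\label{prop:dtft}
For $\phi,\psi\in L_2$, the DTFT of $\rho_{\phi\psi}$ is
$R_{\phi\psi}$. For $h,g\in\ell_2$, the DTFT of the convolution
$h*g$ is the product $HG$.
\end{proposition}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Uncertainty Relations in SI Spaces}
\label{sec:ur}

We now prove \cite[Theorem~1]{E09}. The necessary assumption
$x\neq0$ is implicit there.

\begin{theorem}
\label{thm:ur}
Let $\phi_1,\ldots,\phi_N$ and $\psi_1,\ldots,\psi_N$ be two sets
of orthonormal generators of $\A$, with coherence $\mu$. Suppose
that a non-zero signal
\begin{equation}
\label{eq:x}
\begin{split}
x(t)&=\sum_{\ell=1}^N\sum_{n\in\ZZ}a_\ell[n]\phi_\ell(t-nT)\\
&=\sum_{r=1}^N\sum_{n\in\ZZ}b_r[n]\psi_r(t-nT)
\end{split}
\end{equation}
has at most $A$ active generators in the first expansion and at
most $B$ in the second. Then
\begin{equation}
\label{eq:ur}
\frac12(A+B)\ge\sqrt{AB}\ge\frac1\mu .
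\end{equation}
\end{theorem}

\begin{IEEEproof}
Taking inner products of (\ref{eq:x}) with the shifts of
$\phi_\ell$ gives $a_\ell=\sum_r\rho_{\phi_\ell\psi_r}*b_r$, so the
DTFTs satisfy
\begin{equation}
\label{eq:key}
A_\ell\ejo=\sum_{r=1}^N R_{\phi_\ell\psi_r}\ejo B_r\ejo
\quad\mbox{a.e.}
\end{equation}
Let $\alpha(\omega)=\max_\ell|A_\ell\ejo|$ and
$\beta(\omega)=\max_r|B_r\ejo|$. The sum in (\ref{eq:key}) has at
most $B$ non-zero terms, so $\alpha\le\mu B\beta$ a.e. By symmetry
$\beta\le\mu A\alpha$ a.e., and therefore
\begin{equation}
\label{eq:loop}
\alpha(\omega)\le\mu^2AB\,\alpha(\omega)\quad\mbox{a.e.}
\end{equation}
Since $x\ne0$, we have $0<\alpha<\infty$ on a set of positive
measure. Thus $\mu^2AB\ge1$. The first inequality in (\ref{eq:ur})
is $(\sqrt A-\sqrt B)^2\ge0$.
\end{IEEEproof}

For comparison, the proof in \cite{E09} first derives a
frequency-domain formula for $\|x\|^2$ and applies it in each
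basis. It then writes $\|x\|^2$ a third time, as the integral of a
double sum over both bases, folds this integral onto one period,
and bounds it term by term. Finally, it applies the
Cauchy--Schwarz inequality to the integral and to each of the two
sums. In the proof above, the identity (\ref{eq:key}) replaces the
three energy formulas, and the only estimate left is the
term-by-term bound on a single finite sum.

The range of the coherence, which is \cite[Theorem~2]{E09}, needs
no energy computation either.

\begin{theorem}
Any two sets of $N$ orthonormal generators of $\A$ satisfy
$1/\sqrt N\le\mu\le1$.
\end{theorem}
\begin{IEEEproof}
The lower bound is Theorem~\ref{thm:ur} with $x=\phi_1$, $A=1$ and
$B=N$. The upper bound is obtained as in \cite{E09}.
Orthonormality gives
$R_{\phi_\ell\phi_\ell}=R_{\psi_r\psi_r}=1$ a.e., so the
Cauchy--Schwarz inequality in (\ref{eq:R}) yields
$|R_{\phi_\ell\psi_r}|\le1$ a.e.
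\end{IEEEproof}

\section{Achieving and Sharpening the Uncertainty Principle}
\label{sec:example}

\subsection{Tightness}

Equality in (\ref{eq:ur}) is attained in \cite{E09} by a
bandlimited signal. The discrete comb of \cite{DS89} gives an
example in any complex SI space with $N=K^2$ orthonormal
generators $\phi_\ell$. Let
$\psi_r=K^{-1}\sum_\ell e^{j2\pi\ell r/N}\phi_\ell$. These are
again orthonormal generators, and every $R_{\phi_\ell\psi_r}$ is a
constant of modulus $1/K$. Summing a geometric series shows that
\[
\sum_{s=1}^K\psi_{sK}(t)=\sum_{s=1}^K\phi_{sK}(t).
\]
For this signal $A=B=K=1/\mu$.

\subsection{A Sharper Relation}

Although (\ref{eq:ur}) is tight, it can be weak when the
cross-spectra vary with frequency. The coherence (\ref{eq:mu}) is
determined by the least favorable frequency, whereas our proof may
use the most favorable one that the signal occupies.

\begin{theorem}
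\label{thm:local}
In the setting of Theorem~\ref{thm:ur}, let $E$ be the set of
frequencies at which some $A_\ell\ejo$ is non-zero, and let
\[
\mu_x=\essinf_{\omega\in E}\,\max_{\ell,r}
|R_{\phi_\ell\psi_r}\ejo| .
\]
Then $\sqrt{AB}\ge1/\mu_x\ge1/\mu$.
\end{theorem}
\begin{IEEEproof}
The derivation of (\ref{eq:loop}) involves one frequency only, so
it holds with $\mu$ replaced by
$\mu(\omega)=\max_{\ell,r}|R_{\phi_\ell\psi_r}\ejo|$. Dividing by
$\alpha(\omega)$ gives $1/\sqrt{AB}\le\mu(\omega)\le\mu$ for a.e.\
$\omega\in E$.
\end{IEEEproof}

To see how much can be gained, let $N=2^d$ and let $\mb{H}$ be the
$d$-fold Kronecker power of
$\frac{1}{\sqrt2}\big[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\big]$.
Since $\mb{H}$ is real and symmetric with $\mb{H}^2=\mb{I}$, the
matrices $\mb{P}=(\mb{I}+\mb{H})/2$ and
$\mb{Q}=(\mb{I}-\mb{H})/2$ are complementary orthogonal
projections. Given orthonormal generators $\phi_\ell$, define
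\[
\psi_r(t)=\sum_{\ell=1}^N
\big(P_{\ell r}\phi_\ell(t)+Q_{\ell r}\phi_\ell(t-T)\big).
\]
The corresponding change of coefficients,
$\mb{a}[n]=\mb{P}\mb{b}[n]+\mb{Q}\mb{b}[n-1]$, delays one of two
orthogonal components and is therefore unitary. Hence the $\psi_r$
are orthonormal generators of the same space.

The cross-spectra are the entries of $\mb{P}+e^{-j\omega}\mb{Q}$.
This matrix is continuous in $\omega$, and equals $\mb{I}$ at
$\omega=0$ and $\mb{H}$ at $\omega=\pi$. Thus $\mu=1$, and
Theorem~\ref{thm:ur} says only that $AB\ge1$. Now let $x\neq0$ have
finitely many non-zero coefficients $a_\ell[n]$. Some $A_\ell\ejo$
is then a non-zero trigonometric polynomial, so $E$ omits only
finitely many points in each period. It follows that
$\mu_x\le1/\sqrt N$, and Theorem~\ref{thm:local} gives $AB\ge N$.

\section{Recovery of Sparse Representations}
\label{sec:rep}

We turn to the problem of finding a sparse expansion in the union
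of the two bases. Suppose that $x\neq0$ can be written as
\[
x(t)=\sum_{\ell=1}^N\sum_{n\in\ZZ}
\big(a_\ell[n]\phi_\ell(t-nT)+b_\ell[n]\psi_\ell(t-nT)\big),
\]
and let $S\subset\{1,\ldots,2N\}$ index the active generators,
with the $\phi_\ell$ listed first. We observe
$c_\ell[n]=\inner{\phi_\ell(t-nT)}{x(t)}$. As in (\ref{eq:key}),
the vectors of DTFTs satisfy
\[
\mb{c}\ejo=\mb{a}\ejo+\mb{M}\ejo\mb{b}\ejo,
\]
where $\mb{M}\ejo$ has entries $R_{\phi_\ell\psi_r}\ejo$.

Assume, as in \cite[Theorem~4]{E09}, that
\begin{equation}
\label{eq:const}
\mb{M}\ejo=\mb{U}\mb{Z}\ejo,
\end{equation}
with $\mb{U}$ a fixed unitary matrix and $\mb{Z}\ejo$ diagonal and
unitary. In particular, $|U_{\ell r}|\le\mu$. Put
$\mb{D}=[\mb{I}\;\,\mb{U}]$, and let $\mb{g}[n]\in\CC^{2N}$ be the
sequence whose DTFT stacks $\mb{a}\ejo$ over
$\mb{Z}\ejo\mb{b}\ejo$. Then $\mb{c}[n]=\mb{D}\mb{g}[n]$, the
non-zero component sequences of $\mb{g}$ are those indexed by $S$,
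and $\mb{g}$ determines all the $a_\ell$ and $b_\ell$.

The next theorem is \cite[Theorem~4]{E09}, which is obtained there
by invoking earlier results on jointly sparse vectors. We prove it
directly. The constant and the null-space strategy come from
\cite{DH01,EB02}, the use of arbitrary row norms from \cite{CH06},
and the reduction to a finite matrix from \cite{ME08}.

\begin{theorem}
Assume (\ref{eq:const}) and $|S|<(\sqrt2-\frac12)/\mu$. Let the
columns of $\mb{C}$ be a basis for the span of the vectors
$\mb{c}[n]$, which is also the smallest subspace containing
$\mb{c}\ejo$ for a.e.\ $\omega$. Then, for any norm on the rows,
the convex program
\begin{equation}
\label{eq:l1}
\min_{\bG}\ \sum_{i=1}^{2N}\|\bG^i\|\quad
\mbox{s.t.}\quad \mb{D}\bG=\mb{C}
\end{equation}
has a unique solution, whose non-zero rows are indexed by $S$. The
submatrix $\mb{D}_S$ of the columns in $S$ has full column rank,
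so that the entries of $\mb{g}[n]$ in $S$ are
$(\mb{D}_S^H\mb{D}_S)^{-1}\mb{D}_S^H\mb{c}[n]$.
\end{theorem}

\begin{IEEEproof}
We first show that every matrix $\mb{W}\ne\mb{0}$ with
$\mb{D}\mb{W}=\mb{0}$ satisfies
\begin{equation}
\label{eq:nsp}
\sum_{i\in S}\|\mb{W}^i\|<\sum_{i\notin S}\|\mb{W}^i\|.
\end{equation}
The upper and lower halves of $\mb{W}$ obey
$\mb{W}_1=-\mb{U}\mb{W}_2$ and $\mb{W}_2=-\mb{U}^H\mb{W}_1$. Let
$u,v>0$ be their sums of row norms, and let $p\le u$ and $q\le v$
be the parts contributed by rows in $S$. By the triangle
inequality, each row of $\mb{W}_1$ has norm at most $\mu v$, and
each row of $\mb{W}_2$ at most $\mu u$. Hence
$\mu|S|\ge p/v+q/u$. By symmetry we may assume $u\le v$. If
(\ref{eq:nsp}) fails, then $q\ge(u+v)/2-p$, and
\begin{align*}
\mu|S|&\ge\frac{u+v}{2u}-p\Big(\frac1u-\frac1v\Big)\\
&\ge\frac uv+\frac{v}{2u}-\frac12\ \ge\ \sqrt2-\frac12 ,
\end{align*}
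contrary to the assumption. This proves (\ref{eq:nsp}). Applied to
a single column, it shows that $\mb{D}_S$ is injective.

Each column of $\mb{C}$ is a finite linear combination of the
$\mb{c}[n]$. The same combinations of the $\mb{g}[n]$ form a
feasible matrix $\bG_0$ whose rows outside $S$ vanish. Because
$\mb{D}_S$ is injective, every $\mb{g}[n]$ lies in the column span
of $\bG_0$, so no row in $S$ vanishes. Any other feasible matrix
is $\bG_0+\mb{W}$ with $\mb{W}$ as above. Its objective in
(\ref{eq:l1}) exceeds that of $\bG_0$ by at least
$\sum_{i\notin S}\|\mb{W}^i\|-\sum_{i\in S}\|\mb{W}^i\|>0$.
\end{IEEEproof}

\section{Conclusion}

A change of orthonormal generators in an SI space is a filter
bank, and at each frequency it acts as a matrix whose entries are
bounded by the coherence. Following the largest coefficient
through this matrix and back proves the analog uncertainty
relation in full. Because the argument never averages over
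frequency, it also shows that the bases need only be incoherent on
some part of the signal's spectrum of positive measure. A similar
entrywise bound gives the threshold for sparse recovery by a
finite convex program.

\appendix[Proof of Proposition~\ref{prop:dtft}]

The product $\overline{\Phi}\Psi$ is integrable, so the series
(\ref{eq:R}) converges absolutely a.e.\ and in $L_1[0,2\pi]$. By
Plancherel's theorem,
\begin{align*}
\rho_{\phi\psi}[n]
&=\frac1{2\pi}\int_{-\infty}^{\infty}
\overline{\Phi}(\nu)\Psi(\nu)e^{j\nu nT}d\nu\\
&=\frac1{2\pi}\int_0^{2\pi}R_{\phi\psi}\ejo e^{j\omega n}d\omega,
\end{align*}
where we substituted $\nu=(\omega-2\pi k)/T$ on consecutive
intervals of length $2\pi/T$. This is the first claim.

For the second, fix $m$. The sequence
$n\mapsto\overline{h}[m-n]$ has DTFT
$\overline{H}\ejo e^{-j\omega m}$, so Parseval's identity gives
\[
\sum_{n\in\ZZ}h[m-n]g[n]
=\frac1{2\pi}\int_0^{2\pi}H\ejo G\ejo e^{j\omega m}d\omega .
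\]
Since $HG$ is integrable, it is the DTFT of $h*g$.

\end{document}
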